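\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\noindent{\Large\bfseries\scshape Good News for Chordal Partitions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.} Scott, Seymour and Wood [2019] constructed graphs with no $K_{t+1}$-minor in which every partition into connected parts with chordal quotient has a part containing a clique on about $(3t)^{1/3}$ vertices. We prove that every graph with no $K_{t+1}$-minor has such a partition in which each part has chromatic number at most $(1+o(1))(3t)^{1/3}$. This determines the optimal bound asymptotically, including the constant.

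\bigskip
\hrule

\section{Introduction}

Hadwiger \cite{Had} conjectured that $t$ colours suffice for graphs with no $K_{t+1}$-minor. The conjecture was recently disproved \cite{OAI}, while Norin and Steiner proved that $O(t)$ colours suffice; see Postle and Wood \cite{PW} for the history and an explicit constant. This paper concerns a decomposition that Reed and Seymour \cite{RS} introduced with the conjecture in mind.

Graphs are finite and simple, and we identify a set of vertices with the subgraph that it induces. Consider a partition of $V(G)$ into non-empty connected sets, called \emph{parts}. Its \emph{quotient} is the simple graph obtained by contracting each part to a vertex. The partition is \emph{chordal} or \emph{perfect} if its quotient is. Reed and Seymour asked whether there is always a chordal partition with bipartite parts. Scott, Seymour and Wood refuted this in the following quantitative form.

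\begin{thm}[\cite{SSW}]
\label{Lower}
For each integer $t\geq4$, some graph of tree-width at most $t-1$ (which therefore has no $K_{t+1}$-minor) has the property that each of its chordal partitions has a part with clique number at least $\lfloor(3t-11)^{1/3}\rfloor$.
\end{thm}

How far is this from the truth? For $t\geq3$, van den Heuvel and Wood \cite{HW} showed that graphs with no $K_{t+1}$-minor have chordal partitions whose parts have tree-width at most $t-2$, and so are $(t-1)$-colourable. We know of no earlier sublinear upper bound. Our main result closes the gap.

\begin{thm}
\label{Main}
Every graph with no $K_{t+1}$-minor has a chordal partition in which each part has chromatic number at most $(1+o(1))(3t)^{1/3}$, where the $o(1)$ term depends only on $t$.
\end{thm}

Thus the lower bound in Theorem~\ref{Lower} becomes an asymptotic formula.

\begin{cor}
Let $f(t)$ be the least integer such that every graph with no $K_{t+1}$-minor has a chordal partition with $f(t)$-colourable parts. Then $$f(t)=(1+o(1))(3t)^{1/3}.$$ The same formula holds if chromatic number is replaced by clique number, or if only graphs of tree-width at most $t-1$ are considered, or both.
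\end{cor}

For perfect partitions, the lower bound in \cite{SSW} is $\lfloor(\frac32t-8)^{1/3}\rfloor$. Chordal graphs are perfect, so Theorem~\ref{Main} shows that the answer is $\Theta(t^{1/3})$ here too. We do not determine the constant in this case; the two bounds differ by a factor of $2^{1/3}$.

The simplest form of our method gives a bound for arbitrary graphs. It implies that any graph forcing $K_k$ into a part has exponentially many vertices in terms of $k$.

\begin{thm}
\label{Log}
Every graph with $n\geq2$ vertices has a chordal partition in which each part has chromatic number $O(\log n)$.
\end{thm}

Several ingredients come from earlier work. Growing a partition so that the parts next to each remaining component are pairwise adjacent is the method of \cite{And,RS,HOQRS,HW}. Colouring the attachment vertex of each added path separately is also done in \cite{HW}. Lemma~\ref{Dominate} is a form of the path argument of Gy\'arf\'as \cite{Gya}; see \cite{BLM} for a version giving balanced separators and \cite{CHMW} for a version for brambles. Lemma~\ref{Pierce} is related to the way such separators are exploited in algorithms for graphs with no long induced path \cite{GL,PPR}. Lemma~\ref{Minor} is a standard argument. The proofs of Theorems~\ref{Main} and~\ref{Log} are self-contained.

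\section{Connected Sets with Few Colours}

Let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]:=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Logarithms are natural.

Throughout this section, $C$ is a connected set and $x\in C$. A set $T$ is \emph{rooted} if it is connected and $x\in T\subseteq C$. A union of rooted sets is rooted, and a union of $p$ induced paths is $2p$-colourable.

\begin{lem}
\label{Dominate}
Let $p\geq1$, and let $\HH$ be a family of connected subsets of $C$, no $p$ of which are pairwise anticomplete. Then there is a rooted set $T$, which is a union of at most $p$ induced paths, such that $N[T]$ meets every member of $\HH$.
\end{lem}

\begin{proof}
We use induction on $p$. If $\HH$ is empty, as it is when $p=1$, take $T=\{x\}$. Otherwise consider pairs $(Q,D)$ such that $Q$ is an induced path in $C$ from $x$ to a vertex $q$, the set $D$ is a component of $C\setminus N[Q-q]$ that includes a member of $\HH$, and $q\in N[D]$. One such pair is $(\{x\},C)$. Choose a pair with $Q$ longest, and let $F\subseteq D$ be a member of $\HH$.

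Suppose that some $F'\in\HH$ misses $N[Q]$ and is not anticomplete to $F$. Then $F'\subseteq D$. Let $D'$ be the component of $C\setminus N[Q]$ including $F'$. Since $D$ meets $N[q]$, the set $D'$ is a proper subset of $D$. So some $y\in D\setminus D'$ has a neighbour in $D'$. Now $y\in N[Q]\setminus N[Q-q]$ and $y\neq q$. Hence $Q+y$ is an induced path, and $(Q+y,D')$ contradicts the choice of $Q$.

Thus the members of $\HH$ that miss $N[Q]$ are anticomplete to $F$, and no $p-1$ of them are pairwise anticomplete. Apply induction to them and add $Q$.
\end{proof}

Fix an integer $\beta\geq2$. A \emph{target} is a pair $(\UU,a)$, where $a>0$ and $\UU$ is a finite family of vertex sets, called \emph{terminals}; repetitions are allowed. Given a collection of targets and a real $\lambda\geq1$, a connected set is
\begin{itemize}
\item \emph{$(0,\lambda)$-rich} if, for one of the targets $(\UU,a)$, it meets at least $\lambda a$ terminals of $\UU$;
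\item \emph{$(j+1,\lambda)$-rich} if it includes at least $\lambda\beta$ pairwise anticomplete $(j,\lambda)$-rich sets.
\end{itemize}
We write \emph{$j$-rich} for $(j,1)$-rich. Richness passes to connected supersets, and a $(j+d)$-rich set includes $\beta^d$ pairwise anticomplete $j$-rich sets. We also use the following consequence of the union bound.
\begin{itemize}
\item[(S)] If a random set meets each of $n\geq1$ given sets with probability at least $p$, then some union of at most $1+p^{-1}\log n$ of its outcomes meets them all.
\end{itemize}

\begin{lem}
\label{Pierce}
Let $\gamma>1$ and $p:=1-1/\gamma$. Suppose that $C$ is $(j,\gamma\lambda)$-rich, and that each of $Z_1,\dots,Z_n$ meets every $(j,\lambda)$-rich subset of $C$. Then some rooted set meets every $Z_i$ and is a union of at most $(j+1)(1+p^{-j-1}\log n)$ induced paths.
\end{lem}

\begin{proof}
By (S) it suffices to prove the following by induction on $j$. There is a random rooted set $W$, a union of at most $j+1$ induced paths, that meets $Z$ with probability at least $p^{j+1}$ whenever $x\notin Z$ and the component $K$ of $C\setminus Z$ containing $x$ is not $(j,\lambda)$-rich.

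If $j=0$, then $C$ meets at least $\gamma\lambda a$ terminals of some target $(\UU,a)$. Fix an induced path in $C$ from $x$ to each of them, and let $W$ be one of these paths chosen uniformly. The paths that avoid $Z$ lie in $K$, so there are fewer than $\lambda a$ of them.

If $j>0$, take pairwise anticomplete $(j-1,\gamma\lambda)$-rich sets $F_1,\dots,F_r\subseteq C$ with $r\geq\gamma\lambda\beta$. Fix $x_i\in F_i$ and an induced path $Q_i$ in $C$ from $x$ to $x_i$. Let $W_i$ be the random set for $(F_i,x_i)$, and let $W:=Q_i\cup W_i$ with $i$ uniform. Call $i$ bad if $Q_i$ avoids $Z$ and the component of $F_i\setminus Z$ containing $x_i$ is $(j-1,\lambda)$-rich. These components lie in $K$ and are pairwise anticomplete, so fewer than $\lambda\beta\leq r/\gamma$ indices are bad. If $i$ is not bad, then $W$ meets $Z$ with probability at least $p^j$.
\end{proof}

\begin{lem}
\label{Cover}
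Let $\mathcal L$ be a family of $n\geq1$ terminals, and let $d,s\geq1$ and $0<\theta<1$. Suppose that $C$ is $d$-rich for $(\UU,\theta|\UU|)$ whenever $\UU\subseteq\mathcal L$ and $|\UU|\geq s$. Then some rooted set $T$ meets all but fewer than $s$ terminals of $\mathcal L$, and
$$\chi(T)\leq(2d\beta+2)(1+\theta^{-1}\log n)+2n/\beta^d.$$
\end{lem}

\begin{proof}
Start with $\{x\}$ and proceed in rounds. Let $\UU$ consist of the terminals not yet met, and suppose that $r:=|\UU|\geq s$. Richness gives a $\beta$-ary tree of connected sets of depth $d$, with $C$ at the top. Each set includes its children, sets at the same depth are pairwise anticomplete, and each leaf meets at least $\theta r$ terminals of $\UU$.

Let $q:=\lceil\theta r/\beta^d\rceil$. Give each leaf in turn as many unassigned terminals of $\UU$ that it meets as possible, up to $q$. Either every leaf receives $q$, or all the terminals met by some leaf are assigned. So at least $\theta r$ are assigned.

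Choose a base vertex in each set of the tree, taking $x$ for $C$. Within each set, join its base vertex by induced paths to the base vertices of its children or, for a leaf, to its assigned terminals. The union is rooted. Using one palette for each depth, it is $(2d\beta+2q)$-colourable.

There are at most $1+\theta^{-1}\log n$ rounds, and the values of $\theta r$ sum to at most $n$. The bound follows.
\end{proof}

\begin{lem}
\label{Minor}
Let $G$ have no $K_{t+1}$-minor, where $t\geq2$, and let $S\subseteq V(G)$. Any family of pairwise disjoint connected subsets of $V(G)\setminus S$, each with at least $t$ neighbours in $S$, has at most $\binom{|S|}{2}$ members.
\end{lem}

\begin{proof}
Assign to each set in turn an unused pair of its neighbours in $S$. If this fails for a set $F$, then $t$ neighbours of $F$ are pairwise joined through distinct earlier sets. Together with $F$, this gives a $K_{t+1}$-minor.
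\end{proof}

\section{Growing a Partition: Proof of Theorem~\ref{Log}}

We build the parts gradually, starting with none. At each stage we work in a component $C$ of the set of vertices that are in no part. A part is \emph{active} if it has a neighbour in $C$. A \emph{move} chooses a connected set $Q\subseteq C$ and is of one of two kinds.
\begin{itemize}
\item \emph{Extension.} Add $Q$ to an active part $P$. Exactly one vertex of $Q$ must have a neighbour in $P$, and this vertex is declared \emph{special}.
\item \emph{Creation.} Make $Q$ a new part. It must be adjacent to every active part. Some of its vertices may be declared special.
\end{itemize}
We then continue separately in each component of $C\setminus Q$, which inherits its own copy of any bookkeeping. All references to time concern the nested sequence of components that led to the current $C$. The \emph{level} of a part is the number of its special vertices that have a neighbour in $C$.

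\begin{lem}
\label{Process}
The active parts are always pairwise adjacent, and the final partition is chordal. Suppose that levels never exceed $L$, that each creation declares at most $L$ special vertices, and that in every move the non-special vertices of $Q$ are $h$-colourable. Then each part is $(L+h+1)$-colourable.
\end{lem}

\begin{proof}
Both moves preserve the first property. So an extension does not change the quotient, and a creation adds a vertex whose neighbourhood is a clique. Hence the quotient is chordal.

Within one part, the sets of non-special vertices added by different moves are anticomplete, so $h$ colours suffice for all of them. Each special vertex has at most $L$ earlier special neighbours in its part, so $L+1$ further colours suffice.
\end{proof}

Suppose that $T\subseteq C$ is connected and that an active part $P$ has no neighbour in $T$. To \emph{give $T$ to $P$} is to extend $P$ by $T$ together with a shortest path in $C$ from $N(P)$ to $T$. This is a legal extension, and it has the following effect.
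\begin{itemize}
\item[(G)] At all later times, $N(P)$ meets every subset of $C$ that meets $N[T]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Log}]
Group the moves into epochs. An epoch that starts with $|C|=n'$ lasts while $|C|\geq\frac45n'$. Its target consists of the singletons of the starting set, with $a=\frac35n'$. So $C$ is $(0,\frac43)$-rich throughout the epoch, and any two $0$-rich sets intersect.

To make a move, pick $x\in C$ and apply Lemma~\ref{Dominate} with $p=2$ to the $0$-rich subsets of $C$, obtaining $T$. If some active part $P$ has no neighbour in $T$ and $N(P)$ misses a $0$-rich subset of $C$, then give $T$ to $P$. By (G), this happens at most once per epoch for each part. Otherwise, Lemma~\ref{Pierce} gives $O(\log n)$ induced paths that, together with $T$, form a rooted set adjacent to every active part. Make it a new part with no special vertices.

There are $O(\log n)$ successive epochs, so Lemma~\ref{Process} applies with $L,h=O(\log n)$.
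\end{proof}

\section{Excluded Minors: Proof of Theorem~\ref{Main}}

In the examples behind Theorem~\ref{Lower}, forcing $K_{j+1}$ into a part uses up about $j$ other parts that contain $K_j$. Storing these for every $j<K$ takes about $K^3/3$ vertices. The strategy below makes every graph pay the same price. Parts of high level are sorted into bands. Rule (M2) raises a level by one only against the future loss of about as many older parts as that level. Rule (M1) is used when its cost is negligible or is repaid many times over. A waiting stage ensures that few parts reach the next band.

Fix $\eps\in(0,\frac12)$, let $t$ be large, and let $G$ have no $K_{t+1}$-minor. Implied constants may depend on $\eps$. Put
\begin{gather*}
k:=t^{1/3},\quad w:=\lceil\eps k\rceil,\quad M:=\lceil k^{1/25}\rceil,\quad \beta:=\lceil k^{2/3}\rceil,\quad s:=k/\sqrt M,\quad R:=k^{4/3},\\
J:=26,\quad \gamma:=1+1/\log t,\quad B:=80+\lceil3^{1/3}(1+\eps)/\eps\rceil,\quad \sigma_b:=(b-80)w.
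\end{gather*}
Note that $t\leq M^{75}$ and $\gamma^J=1+o(1)\leq2$. We satisfy Lemma~\ref{Process} with
$$L:=(B+1)w\leq(3^{1/3}+84\eps)k+O(1)\qquad\text{and}\qquad h=O(s)=o(k).$$
Since $\eps$ is arbitrary, this proves Theorem~\ref{Main}. The active parts and $C$ form a complete minor, so fewer than $t$ parts are active at any time.

\subsection{The rules}

\paragraph{Tokens.}
An active part may hold one \emph{token}. A token has a \emph{band} $b\geq81$ and a terminal, namely the neighbourhood of its part when the token is issued. We treat a set of tokens also as the family of their terminals. Tokens are ordered by age, with ties broken arbitrarily.

A token is \emph{running} when issued. It becomes \emph{waiting} once its part has been extended $w-2J$ times since then, and a waiting token may later become \emph{doomed}. A token is withdrawn as soon as $C$ misses its terminal. Each held token is in exactly one of the three states, and a withdrawn token is in none.

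A set $\UU$ of tokens is \emph{poor} if $C$ is not $2$-rich for $(\UU,|\UU|/M^2)$. It is \emph{very poor} if $C$ is not $1$-rich for $(\UU,|\UU|/M^4)$. Both properties persist as $C$ shrinks.

\paragraph{Epochs.}
The moves are grouped into epochs, during which certain poor sets are \emph{recorded}. At the start of epoch $e$ we do the following, in order.
\begin{itemize}
\item[(E1)] Withdraw each token that became doomed in epoch $e-2$, and each token of band $b$ whose part has level at most $(b-1)w$.
\item[(E2)] Consider each active part that has no token and was not created in epoch $e-1$. If its level $\ell$ exceeds $80w$, issue it a token of band $\lceil\ell/w\rceil$.
\item[(E3)] Let $S$ be the set of special vertices with a neighbour in $C$, and pick $v\in C$. Let $\TT$ consist of the targets $((N(y))_{y\in S},t)$ and $(\{\{v\}\},\frac12)$, together with $(\UU,|\UU|/M^2)$ for each set $\UU$ recorded in epoch $e-1$.
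\end{itemize}
The epoch lasts while $C$ is $(0,\gamma^J)$-rich for $\TT$. The vertex $v$ ensures that it contains a move. By the condition for ending an epoch:
\begin{itemize}
\item[(K)] If $\UU$ is recorded in epoch $e$, then fewer than $2|\UU|/M^2$ of its tokens are still held when epoch $e+1$ ends.
\end{itemize}
The \emph{rank} is the largest $j\leq J$ such that $C$ is $(j,\gamma^{J-j})$-rich for $\TT$. It never increases during an epoch, and Lemma~\ref{Rank} will show that it is less than $J$.

\paragraph{Preparing a move.}
Each epoch starts with no band \emph{flagged} and no token \emph{marked}. Before each move, apply the following rules for as long as possible.
\begin{itemize}
\item[(P1)] If the waiting tokens of one band include a poor set of size at least $s$, record one such set and make its members doomed.
\item[(P2)] If the running tokens of an unflagged band include a poor set of size at least $s$, record one such set and flag the band.
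\item[(P3)] If an unmarked running token is the youngest member of a poor set of at least $R$ running tokens of its band, record one such set. Mark this token and all younger running tokens of its band.
\end{itemize}
Let $b^*$ be the highest flagged band. The \emph{front} is the set of unmarked running tokens of band $b^*$. It includes no poor set of size at least $R$. If a token is in the front, then so is every older running token of its band. A token is \emph{settled} if it is waiting, or is running in a band above $b^*$. If no band is flagged, then the front is empty and all running tokens are settled. An active part is \emph{loose} unless it holds a settled token or a front token.

\paragraph{Making a move.}
A running token may carry one \emph{clock}, which is a set of tokens assigned in (M2). A clock $X$ is kept, across epochs, until fewer than $2|X|/M^2$ of its members are running, and is then discarded. Pick $x\in C$, let $j$ be the rank, and make the first of the following moves that applies.
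\begin{itemize}
\item[(M1)] Let $\HH$ be the family of subsets of $C$ that are $(j,\gamma^{J-j-1})$-rich for $\TT$. By the choice of $j$, no $2\beta$ of them are pairwise anticomplete. Let $T_1$ be given by Lemma~\ref{Dominate}. If some loose part $P$ has no neighbour in $T_1$ and $N(P)$ misses a member of $\HH$, then give $T_1$ to $P$.
\item[(M2)] Suppose that the front includes a very poor set of size at least $\sigma_{b^*}$. Choose such a set $X$ whose youngest member $\xi$ is as old as possible. Let $T_2$ be given by Lemma~\ref{Dominate}, with $p=\beta$, for the subsets of $C$ that are $0$-rich for $(X,|X|/M^4)$. If some front token is no older than $\xi$, has no clock, and belongs to a part $P$ with no neighbour in $T_2$, then give $T_2$ to $P$ and make $X$ the clock of that token.
\item[(M3)] Create a part with fewer than $\sigma_{b^*}$ special vertices (none if no band is flagged), whose other vertices are $O(s)$-colourable.
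\end{itemize}
The sets added by (M1) and (M2) are $O(\beta)$-colourable, and $\beta=O(s)$. We \emph{halt} if a token of band $B$ becomes waiting. It remains to show that the rules can be followed until then, with all levels at most $L$, and that we never halt.

\subsection{The rules can be followed}

The three lemmas in this subsection form an induction on the moves. Each assumes that the rules have been followed so far without halting.

\begin{lem}
\label{Levels}
\textup{(i)} If a token of band $c$ is issued to $P$ at the start of epoch $e$, then one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $c=81$;
\item[\textup{(b)}] a token of band $b\geq c+1$ has just been withdrawn from $P$;
\item[\textup{(c)}] a token of band $b\geq c-1$, doomed in epoch $e-2$, has just been withdrawn from $P$;
\item[\textup{(d)}] $P$ was created in epoch $e-2$, at a time when $b^*\geq c+79$.
\end{itemize}
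\textup{(ii)} Every band is at most $B$, and every level is at most $L$.

\noindent\textup{(iii)} Just after \textup{(E2)}, the sum of $(b-2)w$ over all held tokens, where $b$ is the band of the token, is at most $\gamma^Jt$. In particular, at most $m:=2t/w=O(k^2)$ tokens are held in any one epoch.
\end{lem}

\begin{proof}
By (G), rule (M1) extends a part at most once for each rank, and so at most $J$ times per epoch. Rule (M2) only extends parts with running tokens, and parts with waiting tokens are not extended. Hence a part is extended at most $w$ times in one epoch, and at most $(w-2J)+2J=w$ times while it holds one token. So during an epoch $f$, the level of an active part is at most
\begin{itemize}
\item $(b+1)w$, if it holds a token of band $b$;
\item $w+J$, if it lost its token in epoch $f$ because $C$ missed the terminal, since then only vertices added after the token was issued have neighbours in $C$;
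\item $\sigma_b+2J\leq(b-79)w$, if it was created in epoch $f-1$ or $f$ when $b^*=b$ (and $2J$ if no band was flagged then);
\item $80w+J$ otherwise, by (E2).
\end{itemize}
Taking $f=e-1$ and using (E1) gives (i). In case (c) we have $b<B$, since we have not halted. So (ii) follows by induction.

For (iii), a part holding a token of band $b$ just after (E2) has level greater than $(b-1)w$. It existed when the previous epoch started, and gained at most $w$ special vertices during that epoch. So more than $(b-2)w$ of its special vertices both have a neighbour in $C$ and belong to the set $S$ of the previous epoch. Since that epoch has ended, fewer than $\gamma^Jt$ vertices of $S$ have a neighbour in $C$.
\end{proof}

\begin{lem}
\label{Rank}
The set $C$ is not $J$-rich for $\TT$. Hence the rank is less than $J$.
\end{lem}

\begin{proof}
The number $q$ of sets recorded in the previous epoch is at most $2m+B=O(k^2)$. Also $|S|\leq tL=O(k^4)$. Since $\beta^{13}\geq k^{26/3}$, we have $\beta^{13}>\binom{|S|}{2}+1+q\beta$.

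A $13$-rich subset of $C$ includes $\beta^{13}$ pairwise anticomplete $0$-rich sets. By Lemma~\ref{Minor}, at most $\binom{|S|}{2}$ of them have $t$ or more neighbours in $S$, and at most one contains $v$. So $\beta$ of them are $0$-rich for the target of a single recorded set. Thus every $13$-rich subset of $C$ is $1$-rich for the target of some recorded set.

If $C$ were $26$-rich, it would include $\beta^{13}>q\beta$ pairwise anticomplete $13$-rich sets. Then $C$ would be $2$-rich for the target of a single recorded set. But recorded sets are poor.
\end{proof}

\begin{lem}
\label{Create}
If neither \textup{(M1)} nor \textup{(M2)} applies, then \textup{(M3)} can be carried out.
\end{lem}

\begin{proof}
We take the union of a bounded number of $O(s)$-colourable rooted sets, and then add some paths. The terminal of a held token meets $C$, and a subset of $C$ that meets it is adjacent to the part holding the token.

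\emph{Loose parts.} Take $T_1$. If a loose part $P$ has no neighbour in $T_1$, then $N(P)$ meets every member of $\HH$. By Lemma~\ref{Pierce} with $\lambda=\gamma^{J-j-1}$, a rooted union of $O(\log^{27}t)$ induced paths is adjacent to all such parts.

\emph{Settled tokens.} Group these by band and state. There are at most $2B$ groups. By (P1) and (P2), no group includes a poor set of size at least $s$. Apply Lemma~\ref{Cover} to each group with $d=2$ and $\theta=M^{-2}$, and join $x$ by an induced path to each remaining terminal. This uses $O(\beta M^2\log t+m/\beta^2+s)=O(s)$ colours.

\emph{Front tokens with clocks.} Call their clocks \emph{current}. Each current clock is very poor, has size at least $w$, and has all its running members in the front. We claim that some set $Y$ of fewer than $R$ front tokens contains at least $|X|/M^2$ members of each current clock $X$.

Start with $Y=\emptyset$. While $|Y|<R$ and some current clock $X$ has fewer than $|X|/M^2$ members in $Y$, add its running members to $Y$. This adds at least $|X|/M^2\geq w/M^2$ tokens. So the clocks used, say $X_1,\dots,X_q$, satisfy $q\leq1+RM^2/w\leq\beta$ and $|Y|\geq\sum_i|X_i|/M^2$.

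Suppose that we finish with $|Y|\geq R$. Then $Y$ is not poor, so $C$ includes $\beta^2$ pairwise anticomplete connected sets, each meeting at least $|Y|/M^2$ terminals of $Y$. Each of these sets meets at least $|X_i|/M^4$ terminals of $X_i$ for some $i$, and $\beta$ of them share the same $i$. This is impossible because $X_i$ is very poor, and the claim follows.

Fix an induced path in $C$ from $x$ to the terminal of each token in $Y$. Let $P$ hold a front token with clock $X$. By (G), $N(P)$ meets every connected subset of $C$ that meets at least $|X|/M^4$ terminals of $X$. So fewer than $|X|/M^4$ of the paths for $X\cap Y$ avoid $N(P)$, and at least $w/(2M^2)$ of them meet it. By (S), some $O(M^2R\log t/w)=O(s)$ of the paths are together adjacent to all such parts.

\emph{Other front tokens.} If $\xi$ is defined in (M2), take $T_2$. It is adjacent to the part of each front token that has no clock and is no older than $\xi$. Let $\mathcal L$ be the set of front tokens older than $\xi$, or the whole front if $\xi$ is undefined. Then $\mathcal L$ includes no poor set of size at least $R$, and no very poor set of size at least $\sigma_{b^*}$.

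Apply Lemma~\ref{Cover} to $\mathcal L$ with $d=2$ and $\theta=M^{-2}$, leaving fewer than $R$ terminals. Apply it to these with $d=1$ and $\theta=M^{-4}$, leaving fewer than $\sigma_{b^*}$. This uses $O(\beta M^4\log t+m/\beta^2+R/\beta)=O(s)$ colours.

Finally, take the terminals of $\mathcal L$ that are still missed one at a time. Add a shortest path in $C$ from the terminal to the neighbourhood of the set built so far, and declare its last vertex special. The rest of the path is anticomplete to that set, so it can reuse two existing colours.
\end{proof}

\subsection{The process never halts}

Fix one nested sequence of components. We keep an account in coins. Each running token of band $b$ owns $M^b$ coins. When it stops running, all but $5M^{b-1}$ of them are destroyed. It keeps the rest even after withdrawal, and may spend them on new tokens. At the start of epoch $e$, before (E2), we destroy the coins of all tokens that were held in neither epoch $e-1$ nor epoch $e-2$.

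A new token of band $81$ receives newly minted coins. A new token of band $c>81$, issued at the start of epoch $e$, is paid for according to Lemma~\ref{Levels}(i).
\begin{itemize}
\item In case (b), the withdrawn token pays $M^c\leq M^{b-1}$.
\item In case (c), the withdrawn token belongs to a set $\UU$ of band $b$ that was recorded by (P1) in epoch $e-2$. By (K), fewer than $2|\UU|/M^2$ new tokens arise from $\UU$, and each costs at most $M^{b+1}$. So it suffices for each member of $\UU$ to pay at most $2M^{b-1}$.
\item In case (d), let $b$ be the highest band flagged in epoch $e-2$. By (K), some member of the set recorded when $b$ was flagged has been withdrawn by the end of epoch $e-1$. It pays for all the new tokens of this kind, at a total cost of at most $tM^{b-79}\leq M^{b-1}$.
\end{itemize}
A token pays at most once in each of the first two ways. It pays at most twice in the third way, since the last epoch in which it was held must be $e-2$ or $e-1$. So its $5M^{b-1}$ coins suffice.

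The \emph{grade} of a coin owned by a token of band $b$ is $b+1$ if that token has ever become waiting, and $b$ otherwise. Payments never raise the grade of a coin. Put $n_b:=(1-\eps)w\sigma_b$.

\begin{lem}
\label{Price}
Suppose that a token $\tau$ of band $b$ becomes waiting. Then, while $\tau$ was running, at least $n_bM^b$ coins were destroyed from running tokens that either have band greater than $b$, or have band $b$ and are older than $\tau$.
\end{lem}

\begin{proof}
Let $D$ be the number of such coins. The part of $\tau$ was extended $w-2J$ times while $\tau$ was running.

First suppose that at least $\eps w/2$ of these extensions used (M1). Then the part was loose, with $\tau$ running, in at least $\eps w/(2J)$ epochs. In each such epoch $e$, either $\tau$ was marked or a higher band was flagged. So a set was recorded in epoch $e$ that consists of at least $R$ running tokens of band $b$, none younger than $\tau$, or of at least $s$ running tokens of a higher band. This set owns at least $\sqrt M\,kM^b$ coins.

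By (K), at least a third of these coins are destroyed by the end of epoch $e+1$. For all but the last two such epochs $e$, this happens while $\tau$ is running. Each coin is counted for at most two values of $e$. Hence $D=\Omega(\sqrt M\,k^2M^b)$, which exceeds $n_bM^b=O(k^2M^b)$.

Otherwise at least $(1-\eps/2)w-2J$ of the extensions used (M2). Each gave $\tau$ a clock consisting of at least $\sigma_b$ running tokens of band $b$, none younger than $\tau$. Each clock but the last was discarded before the next was received, so at least $(1-2/M^2)\sigma_b$ of its members stopped running in between. These periods are disjoint. Therefore
$$D\geq\big((1-\tfrac\eps2)w-2J-1\big)\big(1-\tfrac{2}{M^2}\big)\big(1-\tfrac5M\big)\sigma_bM^b\geq n_bM^b.\qedhere$$
\end{proof}

Let $V_b$ be the number of coins of grade at least $b$, and let $A_b:=\sum_{c=b}^Bn_cM^c$. If we halted, then $V_{B+1}>0=A_{B+1}$. So the next lemma completes the proof of Theorem~\ref{Main}.

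\begin{lem}
At all times, $V_b\leq A_b$ for $81\leq b\leq B+1$.
\end{lem}

\begin{proof}
We use induction on time. Only two kinds of event can increase one of the $V_b$.

First, $V_{b+1}$ can increase when a token of band $b$ becomes waiting. Let $\tau$ be the youngest token of band $b$ that has become waiting so far. Let $\Omega$ be the set of coins of grade at least $b$ just after the step (E2) that issued $\tau$. By induction, $|\Omega|\leq A_b$.

Every coin that has had grade greater than $b$ since then is in $\Omega$. Indeed, a coin can pass above grade $b$ only when its owner has band $b$ and becomes waiting. That owner is no younger than $\tau$, so it already owned the coin when $\Omega$ was defined. It follows that $\Omega$ contains all the coins counted by $V_{b+1}$, and also all the destroyed coins counted in Lemma~\ref{Price}. Hence $V_{b+1}\leq A_b-n_bM^b=A_{b+1}$.

Second, $V_{81}$ can increase when coins are minted in (E2). Suppose that $V_{81}>A_{81}$ just afterwards. Give each coin of grade $b$ the weight $a_b:=(b-2)wM^{-b}$, which decreases with $b$. Since $V_b\leq A_b$ for $b>81$, the total weight is
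\begin{align*}
a_{81}V_{81}-\sum_{b=82}^B(a_{b-1}-a_b)V_b
&>a_{81}A_{81}-\sum_{b=82}^B(a_{b-1}-a_b)A_b
=\sum_{b=81}^B(b-2)w\,n_b\\
&\geq(1-\eps)\frac{(B-80)^3w^3}{3}\geq(1-\eps)(1+\eps)^3t\geq(1+\eps)t.
\end{align*}
On the other hand, the coins of the running tokens have total weight at most $\gamma^Jt$, by Lemma~\ref{Levels}(iii). At most $2m$ other tokens own coins, and each of them contributes at most $5Bw/M$. So the total weight is at most $\gamma^Jt+O(k^3/M)=(1+o(1))t$, a contradiction.
\end{proof}

\end{document}
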